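\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\TTf}{\mathbb T^2_f}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tf}{\tilde f}
\newcommand{\tm}{\tilde\mu}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\pr}{pr}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Rigidity and branching of $u$-Gibbs measures]{Rigidity and branching of $u$-Gibbs measures for partially hyperbolic endomorphisms on surfaces}
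\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ergodic $u$-Gibbs measure of a $C^1$ partially hyperbolic endomorphism of the $2$-torus is absolutely continuous unless the unstable direction is almost surely independent of the past. Nothing is assumed about the center exponent, the support or transitivity. For real-analytic maps we make the second alternative topological: if the sum of the Lyapunov exponents is positive, then either the measure is absolutely continuous or the map is special on its support. Finally, we show that this topological dichotomy is false in class $C^{1+\alpha}$ for small $\alpha$, even for fully supported measures of uniformly expanding maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rigidity theorems for invariant measures often take the form of a dichotomy: a measure which is smooth in one direction is smooth in further directions, unless the system has some exceptional structure. The models are the theorems of Ratner \cite{Ra} and Benoist--Quint \cite{BQ} in homogeneous dynamics, and of Eskin--Mirzakhani \cite{EM} on moduli spaces.

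Brown and Rodriguez Hertz \cite{BRH} brought these ideas to smooth dynamics. For partially hyperbolic systems the measures to be classified are the $u$-Gibbs measures of Pesin and Sinai \cite{PS}, and the exceptional structure is joint integrability. We refer to the works of Katz \cite{Ka}, Eskin--Potrie--Zhang \cite{EPZ}, Alvarez--Leguil--Obata--Santiago \cite{ALOS} and Brown--Eskin--Filip--Rodriguez Hertz \cite{BEFR}, and to \cite{LXZ} for recent progress. The drift arguments behind these results use expansion along the center.

The work closest to ours is that of Cantarino and Santiago \cite{CS}. Their main theorem states that, for a $C^2$ partially hyperbolic endomorphism of $\TT$ which is strongly transitive and not special, an ergodic $u$-Gibbs measure with full support and positive center exponent is the unique absolutely continuous invariant measure. In another direction, Tsujii \cite{Ts} proved that for a \emph{generic} sufficiently smooth partially hyperbolic surface endomorphism, the physical measures with positive sum of exponents are absolutely continuous.

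In this paper we replace the drift argument by geometric measure theory and by a study of deck transformations. This lets us treat arbitrary ergodic $u$-Gibbs measures, and reach Tsujii's range of exponents for every analytic map. We also show that passing from a measurable dichotomy to a topological one requires regularity.

\subsection{Statement of the main results}

An \emph{endomorphism} is a local diffeomorphism $f:\TT\to\TT$. It is \emph{partially hyperbolic} if some iterate strictly preserves, and uniformly expands, a continuous cone field. Over the space $\TTf$ of orbits $\tx=(x_i)_{i\in\Z}$ there is then an invariant splitting $E^c(x_0)\oplus E^u(\tx)$, and each orbit has an unstable curve through $x_0$. We say that $f$ is \emph{special on} $K\subset\TTf$ if $E^u(\tx)=E^u(\ty)$ whenever $\tx,\ty\in K$ and $x_0=y_0$. It is \emph{special} if this holds for $K=\TTf$.

An invariant probability $\mu$ has a unique invariant lift $\tm$ to $\TTf$. We write $\tm_x$ for its conditional measure on the orbits with $x_0=x$. The measure $\mu$ is \emph{$u$-Gibbs} if the conditional measures of $\tm$ on unstable plaques are absolutely continuous with respect to length. Its Lyapunov exponents are denoted by $L^c(\mu)<L^u(\mu)$.

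\begin{maintheorem}\label{A}
Let $f$ be a $C^r$ partially hyperbolic endomorphism of $\TT$, where $r\ge1$ is an integer, and let $\mu$ be an ergodic $u$-Gibbs measure. Then either $\mu$ is absolutely continuous or, for $\mu$-almost every $x$, the unstable curves of $\tm_x$-almost all orbits have the same $r$-jet at $x$. In particular, $\mu$ is absolutely continuous unless $E^u(\tx)$ is $\tm$-almost everywhere a function of $x_0$.
\end{maintheorem}

We say that $\mu$ is \emph{branching} if the second alternative of Theorem~\ref{A} holds, for every $r$ such that $f$ is $C^r$, and yet for almost every $x$ the unstable curve is not $\tm_x$-almost surely constant.

\begin{maintheorem}\label{B}
Let $f$ be a $C^{1+\alpha}$ partially hyperbolic endomorphism of $\TT$, and let $\mu$ be an ergodic $u$-Gibbs measure with $L^c(\mu)+L^u(\mu)>0$. Then at least one of the following holds:
\begin{enumerate}
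\item $\mu$ is absolutely continuous;
\item $f$ is special on $\supp\tm$;
\item $\mu$ is branching.
\end{enumerate}
If $f$ is real-analytic, then (1) or (2) holds.
\end{maintheorem}

The threshold for the exponents is the natural one. If $L^c+L^u<0$, then $f^n$ sends a set of almost full measure into a set of vanishing area, so $\mu$ is singular. Moreover, the third alternative cannot be removed.

\begin{maintheorem}\label{C}
For some $\alpha>0$ there is a non-special, uniformly expanding, partially hyperbolic $C^{1+\alpha}$ endomorphism of $\TT$ with an ergodic $u$-Gibbs measure which has full support and positive center exponent, and is carried by countably many curves.
\end{maintheorem}

\subsection{Some applications}

Recall that $f$ is \emph{strongly transitive} if finitely many forward images of any non-empty open set cover $\TT$.

\begin{corollary}\label{c1}
Let $f$ be real-analytic, partially hyperbolic and not special. Every fully supported ergodic $u$-Gibbs measure $\mu$ with $L^c(\mu)>-L^u(\mu)$ is absolutely continuous. If $L^c(\mu)>0$ and $f$ is strongly transitive, it is the only absolutely continuous invariant probability.
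\end{corollary}

For expanding maps we can describe all the exceptional measures. They do occur in the smooth example of \cite[Example 3]{CS}.

\begin{corollary}\label{c2}
Let $f$ be real-analytic, partially hyperbolic, uniformly expanding and not special. For every ergodic $u$-Gibbs measure other than the absolutely continuous one, almost every unstable curve is closed.
\end{corollary}

In the irreducible case the conclusion persists under smooth perturbations. No minimality theorem for unstable leaves is needed.

\begin{corollary}\label{c3}
Let $f$ be as in Corollary~\ref{c2}, and suppose that its linear part has irrational eigenvalues $\sigma^u>\sigma^c>1$. Then, for some $k$, every map in a $C^k$ neighborhood of $f$ has a unique $u$-Gibbs measure. Thus uniqueness holds on an open and dense set of $C^\infty$ partially hyperbolic expanding maps with this linear part.
\end{corollary}

\subsection{Relation with the theorem of Cantarino and Santiago}

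The argument of \cite{CS} has two parts. The drift argument derives absolute continuity from the fact that $E^u$ is not almost everywhere a function of $x_0$, assuming that $f$ is $C^2$ and $L^c>0$. Theorem~\ref{A} gives this implication in class $C^1$ and for all exponents.

The other part is Lemma 4.4 of the arXiv version of \cite{CS}. It asserts that, if $f$ is strongly transitive and not special, then $E^u$ is not almost everywhere a function of $x_0$ for any fully supported ergodic measure. This is not correct as stated. A non-special expanding map has fully supported ergodic measures of zero entropy (compare \cite{Si}), and for these the $\tm_x$ are Dirac masses. Theorems~\ref{A} and~\ref{C} show that in class $C^{1+\alpha}$ the assertion also fails for $u$-Gibbs measures with $L^c>0$.

We therefore do not use the main theorem of \cite{CS}. Corollary~\ref{c1} proves and extends its statement for analytic maps, and Theorem~\ref{C} disproves its $C^{1+\alpha}$ analogue. For general $C^r$ maps with $2\le r\le\infty$ we neither prove nor disprove it. Theorem~\ref{B} reduces it to a negative answer to the following question.

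\begin{problem}
Can a $C^2$, or $C^\infty$, partially hyperbolic endomorphism have a singular branching ergodic $u$-Gibbs measure with $L^c+L^u>0$, without being special on its support?
\end{problem}

\subsection{An idea of the proofs}

\begin{itemize}
\item A $u$-Gibbs measure is an average of length measures on curves. If $E^u$ depends on the past, part of the measure has two such representations in transverse directions, and this forces absolute continuity. This principle of geometric measure theory goes back to Alberti \cite{Al}; see also \cite{DR,BO}. For jets we use its extension to Carnot groups \cite{DMMPR}.
\item If the whole unstable curve is determined by $x_0$, many deck transformations of the iterates of $f$ preserve the closure of a typical leaf. An entropy estimate shows that they move points densely along the leaf. They commute, and we deduce that typical curves cannot cross. Coincidences of analytic unstable curves were studied for affine skew products in \cite{GS,Re}.
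\item For Theorem~\ref{C} we take expansion rates which are close on a logarithmic scale. A small perturbation can then steer a large family of segments exactly onto a much smaller one.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{s2} collects the background, and Theorem~\ref{A} is proved in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} prove the main technical result, Proposition~\ref{main}. Theorem~\ref{B} and the corollaries are deduced in Section~\ref{s6}. Section~\ref{s7} proves Theorem~\ref{C} and can be read independently.

\section{Partially hyperbolic endomorphisms on surfaces}\label{s2}

\subsection{Inverse limit and unstable leaves}

We give $\TTf$ the product topology, and write $\tf$ for the shift and $\pi(\tx)=x_0$. The sets $\{x_{-n}\in U\}$, with $U$ open, form a basis. Hence $\supp\mu=\TT$ implies $\supp\tm=\TTf$.

We use the following standard facts \cite{HPS,QXZ}. The line fields $E^c$ and $E^u$ are continuous. The field $E^u$ integrates uniquely to a lamination of $\TTf$ by lines $W(\tx)$. If $f$ is $C^r$, the leaves are $C^r$ and depend continuously on $\tx$ and $f$ in the $C^r$ topology. If $f$ is analytic then so are the leaves, since the graph transform acts on holomorphic graphs over a fixed small disc. The \emph{unstable curve} of $\tx$ is the immersion $\pi|_{W(\tx)}$ with marked point $\tx$, up to reparametrization.

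\subsection{Entropy}

Let $\cG$ be the $\sigma$-algebra generated by the unstable curve, and $\cG_k$ the one generated by its $k$-jet at the marked point. Thus $\cG_0$ is generated by $x_0$. Each of these algebras $\mathcal A$ satisfies $\tf^{-1}\mathcal A\subset\mathcal A$. Fix a finite partition $P$ of $\TT$ into sets on which $f$ is injective, regard it as a partition of $\TTf$, and put
\[
F_\mu(\mathcal A)=H_{\tm}(P\mid\tf^{-1}\mathcal A).
\]
Then $F_\mu(\cG_0)$ is the folding entropy. For $f$ of class $C^{1+\alpha}$ and $\mu$ ergodic, Ruelle's inequality and its folding version \cite{Li,LW} read
\begin{equation}\label{ruelle}
h_\mu\le L^u+\max(L^c,0),\qquad h_\mu\le F_\mu(\cG_0)+\max(-L^c,0).
\end{equation}

We also need the classical properties of $u$-Gibbs measures of $C^{1+\alpha}$ maps; see \cite{PS,LS}, \cite[Chapter 11]{BDV}, and \cite{QXZ} for the inverse limit.
\begin{itemize}
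\item[(G1)] There is a measurable partition $\xi$, with atoms in unstable arcs of bounded length, such that $\tf^{-1}\xi$ refines $\xi$ and $H(\tf^{-1}\xi\mid\xi)=L^u\le h_\mu$.
\item[(G2)] A set of full measure contains Lebesgue almost every point of almost every leaf.
\item[(G3)] $u$-Gibbs measures exist. Their ergodic components are $u$-Gibbs, and so are their limits along a $C^2$ convergent sequence of maps.
\end{itemize}

\subsection{Deck transformations}

Let $\hat f:\R^2\to\R^2$ be a lift of $f$, with linear part $A$. Put $D=\bigcup_{n\ge0}A^{-n}\Z^2\subset\mathbb Q^2$. For $u\in A^{-n}\Z^2$ define
\[
g_u(z)=\hat f^{-n}\big(\hat f^n(z)+A^nu\big).
\]
This is an action of $D$ which extends the integer translations, and $\hat fg_u=g_{Au}\hat f$. Each $g_u$ preserves orientation and $E^c$, and is at bounded distance from the identity. The maps induced on $\TT$ are the deck transformations of the iterates of $f$.

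Let $S$ be the group of sequences $s=(s_i)_{i\in\Z}$ of such deck transformations with $fs_i=s_{i+1}f$. It is abelian and $\sigma$-compact, acts on $\TTf$ coordinatewise, and is normalized by $\tf$. The profinite subgroup $\Sigma=\{s:s_0=\mathrm{id}\}$ acts transitively on each fiber of $\pi$.

\subsection{Unstable arcs in the plane}

Let $E^+$ be the sum of the generalized eigenspaces of $A$ with eigenvalues of modulus greater than $1$. Let $p$ be the spectral projection onto $E^+$, and $q=\mathrm{id}-p$. The semiconjugacy of Franks \cite{Fr} is $\Phi=\lim A^{-n}p\hat f^n$. It is uniformly continuous, $\Phi-p$ is bounded, and
\begin{equation}\label{franks}
\Phi\hat f=A\Phi,\qquad \Phi g_u=\Phi+pu .
\end{equation}
In the next lemma an \emph{unstable arc} is a compact piece of the lift to $\R^2$ of an unstable curve, and $|J|$ is its length. The proof is the usual comparison of length and volume \cite{BBI}.

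\begin{lemma}\label{arcs}
There is $C>0$ such that every unstable arc $J$ satisfies
\begin{equation}\label{large}
|J|\le C(1+\diam J)^2,\qquad \diam q(J)\le C\log^2(2+|J|).
\end{equation}
For each $\eps>0$, the diameter of $\Phi(J)$ is bounded away from zero when $|J|\ge\eps$. Consequently there is $\delta>0$ such that, if $u\in D$, both $J$ and $g_uJ$ are unstable arcs, and $|J|<\delta$, then $|g_uJ|<\eps$.
\end{lemma}

\begin{proof}
Take a smooth foliation of $\TT$ whose tangent field is close to $E^c$. Unstable arcs are uniformly transverse to its lift. By the Poincar\'e--Bendixson theorem they meet each of its leaves at most once. Their length inside each foliation box is therefore bounded, which gives the first inequality.

Next, $J$ is obtained from an arc of length at most $1$ by applying $n\le C\log(2+|J|)$ lifts of $f$. The map $\hat f-A$ is bounded, and $\|A^jq\|\le C(1+j)$. This gives the second inequality.

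If $\Phi$ were constant on a non-trivial arc $J$, then $\diam p(\hat f^nJ)$ would be bounded. By \eqref{large}, so would $|\hat f^nJ|$, which is absurd. Arcs of length $\eps$ form a compact family modulo $\Z^2$, and the lower bound follows. Finally $\diam\Phi(g_uJ)=\diam\Phi(J)$ by \eqref{franks}, and $\Phi$ is uniformly continuous.
\end{proof}

In particular, lifted unstable curves are properly embedded lines.

\section{Transversality along fibers}\label{s3}

For a function $\gamma$ of one variable write $j^k\gamma(t)=(t,\gamma(t),\dots,\gamma^{(k)}(t))\in\R^{k+2}$.

\begin{lemma}\label{jets}
Let $k\ge0$, let $I$ be a compact interval, and let $K_1,K_2$ be disjoint compact intervals. For $i=1,2$, let $\mathbb P_i$ be a finite measure on the functions $\gamma\in C^{k+1}(I)$ with $\gamma^{(k+1)}(I)\subset K_i$, and put
\[
\nu_i=\int(j^k\gamma)_*\Leb_I\,d\mathbb P_i(\gamma).
\]
If a finite measure $\nu$ satisfies $\nu\ll\nu_1$ and $\nu\ll\nu_2$, then $\nu\ll\Leb_{\R^{k+2}}$.
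\end{lemma}

\begin{proof}
Let $k=0$. We use the $L^2$ argument, as in \cite{BO}. Let $\chi_\delta$ be the normalized indicator of the disc of radius $\delta$. The convolution of $\chi_\delta$ with $(j^0\gamma)_*\Leb_I$ is at most $C/\delta$, and it vanishes outside the $\delta$-neighborhood of the graph. Two such neighborhoods, one from each family, meet in area at most $C\delta^2$. Hence
\[
\|\chi_\delta*(\nu_1\wedge\nu_2)\|_2^2\le\int(\chi_\delta*\nu_1)(\chi_\delta*\nu_2)\le C.
\]
So $\nu_1\wedge\nu_2$ has a density in $L^2$, and $\nu\ll\nu_1\wedge\nu_2$.

For $k\ge1$ we use the theorem of De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite[Theorems 1.1 and 1.2]{DMMPR}:
\begin{quote}
If the decomposability bundle $V(\nu,\cdot)$ of a Radon measure $\nu$ on a Carnot group is the whole group $\nu$-almost everywhere, then $\nu$ is absolutely continuous with respect to Haar measure.
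\end{quote}
Here $V(\nu,\cdot)$ is the smallest measurable field of homogeneous subgroups with the following property: whenever an average of weighted length measures on horizontal curves is absolutely continuous with respect to $\nu$, these curves are almost everywhere tangent to $V(\nu,\cdot)$.

The jet space $\R^{k+2}$, with coordinates $(t,y_0,\dots,y_k)$, is the model filiform Carnot group. Its Haar measure is Lebesgue measure, and its first layer is spanned by
\[
X=\partial_t+\sum_{i<k}y_{i+1}\partial_{y_i},\qquad Y=\partial_{y_k}.
\]
The curve $j^k\gamma$ is horizontal, with velocity $X+\gamma^{(k+1)}Y$. Write $\nu$ as a density times $\nu_i$. It follows that $V(\nu,\cdot)$ contains, almost everywhere, a vector $X+c_iY$ with $c_i\in K_i$. These two vectors generate the group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The absolutely continuous and singular parts of $\mu$ are invariant. By ergodicity it suffices to show that the first is non-zero when the second alternative fails.

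In that case there is $0\le k<r$ such that the $k$-jet of the unstable curve is almost everywhere a function $\mathbf j(x_0)$, while the $(k+1)$-jet is not. The support of $\int\tm_x\times\tm_x\,d\mu(x)$ then contains a pair $(\tx^1,\tx^2)$ with the same $k$-jet and different $(k+1)$-jets.

Choose linear coordinates at their common base point, with $E^c$ vertical there. Take small lamination boxes $U_i$ around $\tx^i$ whose plaques project to graphs over a common interval, with $(k+1)$-th derivatives in disjoint compact intervals $K_i$. By the choice of the pair, the measure
\[
\mu_0=\min\{\tm_x(U_1),\tm_x(U_2)\}\,\mu
\]
is non-zero. For both values of $i$, the measure $\nu=\mathbf j_*\mu_0$ is dominated by the image of $\tm|_{U_i}$ under the $k$-jet map. By the $u$-Gibbs property, this image is absolutely continuous with respect to a measure $\nu_i$ as in Lemma~\ref{jets}. So $\nu$ is absolutely continuous, and so is its projection $\mu_0\le\mu$.
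\end{proof}

\section{Symmetries of a typical leaf}\label{s4}

This section and the next prove the following result. Its hypotheses are in force in both.

\begin{proposition}\label{main}
Let $f$ be $C^{1+\alpha}$, and let $\mu$ be an ergodic $u$-Gibbs measure with
\begin{equation}\label{gap}
h_\mu-F_\mu(\cG)<L^u(\mu).
\end{equation}
Then $f$ is special on $\supp\tm$. Moreover, $\Phi$ maps almost every lifted unstable curve homeomorphically onto a straight line. The direction of this line is recurrent under $A$, and if it is rational then the unstable curve is closed in $\TT$.
\end{proposition}

\subsection{Two entropy estimates}

For $\tf$-invariant $\sigma$-algebras $\cI\subset\cZ$, let $h(\cZ\mid\cI)$ be the entropy of the factor $\cZ$ relative to $\cI$. Let $\mathcal E$ be the full $\sigma$-algebra.

\begin{lemma}\label{ent1}
If $\cZ\subset\cG\vee\cI$, then $h(\cZ\mid\cI)\le h_\mu-F_\mu(\cG)$.
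\end{lemma}

\begin{proof}
Let $Q$ be a finite $\cG$-measurable partition refining $P$. Put $Q^+=\bigvee_{n\ge1}\tf^{-n}Q$, so that $Q^+\subset\tf^{-1}\cG$. Then
\begin{align*}
H(Q\mid Q^+\vee\cI)&\le H(P\mid Q^+\vee\cI)+H(Q\mid P\vee Q^+)\\
&=H(P\mid Q^+\vee\cI)+H(Q\mid Q^+)-H(P\mid Q^+)\\
&\le H(P\mid Q^+\vee\cI)+h_\mu-F_\mu(\cG).
\end{align*}
Let $Q$ increase to $\cG$. The iterates of $\cG$ generate $\mathcal E$, so
\[
h(\mathcal E\mid\cI)\le H(P\mid\tf^{-1}\cG\vee\cI)+h_\mu-F_\mu(\cG).
\]
By invariance, $\cZ\subset\tf^{-1}\cG\vee\cI$. The first term on the right is therefore at most $H(P\mid P^+\vee\cZ)\le h(\mathcal E\mid\cZ)$. We conclude by the addition formula $h(\mathcal E\mid\cI)=h(\mathcal E\mid\cZ)+h(\cZ\mid\cI)$.
\end{proof}

\begin{lemma}\label{ent2}
Suppose that $\cI$ consists of unions of unstable leaves and that $h(\cZ\mid\cI)<L^u$. Then the conditional measures of $\tm$ given $\xi\vee\cZ$ are almost surely non-atomic.
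\end{lemma}

\begin{proof}
Let $Q$ be a finite $\cZ$-measurable partition, and put $Q_n=\bigvee_{j=0}^{n-1}\tf^{-j}Q$. By (G1) and the chain rule,
\[
nL^u=H(\tf^{-n}\xi\mid\xi)\le H(Q_n\mid\xi)+nH(\tf^{-1}\xi\mid\xi\vee Q).
\]
We have $H(Q_n\mid\xi)\le H(Q_n\mid\cI)$. Divide by $n$, let $n\to\infty$, and then let $Q$ increase to $\cZ$. This gives
\[
H(\tf^{-1}\xi\mid\xi\vee\cZ)\ge L^u-h(\cZ\mid\cI)>0.
\]
The information function of $\tf^{-n}\xi$ given $\xi\vee\cZ$ is the $n$-th Birkhoff sum of that of $\tf^{-1}\xi$. So it tends to infinity almost everywhere, which excludes atoms.
\end{proof}

\subsection{The symmetry group of a leaf closure}

For a compact union of leaves $\Lambda$, define the group
\[
\Gamma_\Lambda=\{s\in S:\ s\Lambda=\Lambda\ \text{ and }\ Ds_0\,E^u(\ty)=E^u(s\ty)\text{ for all }\ty\in\Lambda\}.
\]
Its elements send leaves of $\Lambda$ onto leaves. By Lemma~\ref{arcs} they are uniformly equicontinuous along these leaves. We call a leaf $W$ \emph{homogeneous} if $\Gamma_{\overline W}\,a$ is dense in $\overline W$ for every $a\in W$.

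\begin{lemma}\label{homog}
Almost every leaf is homogeneous.
\end{lemma}

\begin{proof}
Put $\Lambda(\tx)=\overline{W(\tx)}$ and $O(\tx)=\overline{\Gamma_{\Lambda(\tx)}\tx}$. These maps into the space of compact sets are $\tf$-equivariant. They are measurable, because $\Lambda$ is lower semicontinuous, the condition $s\in\Gamma_\Lambda$ is closed in $(s,\Lambda)$, and $S$ is $\sigma$-compact. Let $\cI$ be generated by $\Lambda$, and $\cZ$ by $(\Lambda,O)$.

Suppose that $\tx$ and $\ty$ have the same unstable curve and the same $\Lambda$. Write $\ty=w\tx$ with $w\in\Sigma$. Paths lift uniquely under $\pi$, so $wW(\tx)=W(\ty)$ and $E^u\circ w=E^u$ on $W(\tx)$. Taking closures gives $w\in\Gamma_\Lambda$, and so $O(\tx)=O(\ty)$. Thus $\cZ\subset\cG\vee\cI$.

By \eqref{gap}, Lemmas~\ref{ent1} and~\ref{ent2} apply. For a non-atomic measure on a line, a set of full measure accumulates from both sides at almost every point. Hence, for almost every $\tx$, points $\ty\in W=W(\tx)$ with $O(\ty)=O(\tx)$ accumulate at $\tx$ from both sides. These points belong to $O(\tx)$.

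The set $O(\tx)\cap W$ is closed in the line $W$. Given a point $a$ of this set, take $s^j\in\Gamma_\Lambda$ with $s^j\tx\to a$, and apply $s^j$ to the points $\ty$ above. The maps $s^j$ and their inverses are equicontinuous along leaves. Passing to the limit, we see that $O(\tx)\cap W$ accumulates at $a$ from both sides. A non-empty closed subset of a line with this property is the whole line. So $O(\tx)=\overline W$.

By (G2), the points $a'$ with $O(a')=\overline W$ are dense in almost every leaf $W$. Given $a,b\in W$, take such a point $a'$ close to $a$, and take $s^ja'\to b$. By equicontinuity, $s^ja$ accumulates at a point of $W$ close to $b$. Hence $b\in O(a)$.
\end{proof}

\section{Typical unstable curves do not cross}\label{s5}

\subsection{The shape of a homogeneous leaf}

Let $W$ be a homogeneous leaf, and let $\gamma:\R\to\R^2$ be a lift of $\pi|_W$. Write $\Lambda=\overline W$ and $\Gamma=\Gamma_\Lambda$. All iterates of $W$ are homogeneous too.

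\begin{lemma}\label{line}
There are a unit vector $e\in E^+$ and a parametrization of $\gamma$ such that
\[
\Phi\gamma(t)=\Phi\gamma(0)+te,\qquad\gamma(t)=te+o(|t|)\quad(|t|\to\infty).
\]
For each $t\in\R$ there is a sequence $u_j\in D$ such that $g_{u_j}\gamma(\cdot)\to\gamma(\cdot+t)$ locally uniformly.
\end{lemma}

\begin{proof}
Fix parameters $t_1,t_2$. Homogeneity gives lifts $g_{u_j}$ of elements of $\Gamma$ with $g_{u_j}\gamma(t_1)\to\gamma(t_2)$. By equicontinuity, a subsequence of $g_{u_j}\gamma$ converges to $\gamma\circ\psi$, where $\psi$ is a homeomorphism of $\R$ with $\psi(t_1)=t_2$. By \eqref{franks}, $\Phi\gamma\psi-\Phi\gamma$ is constant.

Let $\varphi$ be a linear form composed with $\Phi\gamma$. If $\varphi$ has a local maximum somewhere, it has one everywhere. It then takes countably many values, so it is constant. The same holds for minima. Thus $\varphi$ is constant or strictly monotone.

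The map $\Phi\gamma$ is not constant. Taking forms which vanish on one of its chords shows that it lies in a straight line. It is injective, and its image is invariant under translation by its chords, so it covers the line. This gives the parametrization, in which $\psi$ is a translation. The estimate on $\gamma(t)$ follows from \eqref{large}.
\end{proof}

We call $(u_j)$ as in Lemma~\ref{line} a \emph{$t$-sequence}. It satisfies $pu_j\to te$. If $(u_i')$ is a $t'$-sequence, then $(u_j+u'_{i(j)})$ is a $(t+t')$-sequence whenever $i(j)$ grows fast enough. We call this a \emph{sum} of the two sequences.

\begin{lemma}\label{simple}
For each $u\in D$, the curves $g_u\gamma$ and $\gamma$ are equal or disjoint.
\end{lemma}

\begin{proof}
After replacing $\gamma$ by $\hat f^n\gamma$ we may assume that $u\in\Z^2$. An intersection gives points $a,wa\in W$ with $w\in\Sigma$. It suffices to show that $w\in\Gamma$, for then $a$ and $wa$ have the same unstable curve.

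The orientation of $\TT$ defines a total order $\preceq$ on the tangent lines at a point other than $E^c$. Deck transformations preserve this order. Suppose that $E^u(a)\preceq E^u(wa)$; the other case is symmetric. Since $w$ commutes with $\Gamma$, we have
\[
w\ty\in\Lambda,\qquad E^u(\ty)\preceq E^u(w\ty)
\]
for all $\ty\in\Gamma a$. By density the same holds for all $\ty\in\Lambda$. Now $w^{n!}\to\mathrm{id}$, because $\Sigma$ is profinite. Hence $w\Lambda=\Lambda$, and
\[
E^u(\ty)\preceq E^u(w\ty)\preceq E^u(w^{n!}\ty)\longrightarrow E^u(\ty).
\]
So $E^u\circ w=E^u$ on $\Lambda$.
\end{proof}

Let $\theta$ be a linear form on $\R^2$ with kernel $\R e$. One component of $\R^2\setminus\gamma$ contains the far part of every ray along which $\theta$ increases. We call it the side \emph{above} $\gamma$. The same definition applies to $g_u\gamma$, and $g_u$ respects sides because $g_u-\mathrm{id}$ is bounded. By Lemma~\ref{simple}, the curves $g_u\gamma$ are totally ordered, and the order is invariant under $D$.

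\begin{lemma}\label{order}
The curve $g_u\gamma$ is above, equal to, or below $\gamma$ according as $\theta(u)$ is positive, zero or negative. Every $t$-sequence satisfies $\theta(u_j)\to0$.
\end{lemma}

\begin{proof}
Let $\theta(u)>0$. If $g_u\gamma$ were not above $\gamma$, neither would be $\gamma+nu$, for any $n>0$ with $nu\in\Z^2$. But $\gamma(0)+nu$ is above $\gamma$ for large $n$. The case $\theta(u)<0$ is symmetric.

Let $u=\tau e$, and suppose that $g_u\gamma\ne\gamma$. Changing the sign of $u$ if necessary, assume that $g_u\gamma$ is above $\gamma$. The same then holds for every positive multiple of $u$ in $D$, since such a multiple is rational. Take a $2\tau$-sequence $(u_j)$ and let $j$ be large.
\begin{itemize}
\item If $\theta(u_j)>0$, then $g_{u_j}\gamma$ is above $g_u\gamma$.
\item If $\theta(u_j)=0$, then $u_j=pu_j$ is close to $2u$, and again $g_{u_j}\gamma$ is above $g_u\gamma$.
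\item If $\theta(u_j)<0$, then $g_{u_j}\gamma$ is below $g_{-u}\gamma$.
\end{itemize}
This contradicts the convergence to $\gamma$, which lies strictly between $g_{-u}\gamma$ and $g_u\gamma$.

Finally, suppose that $\theta(u_j)\ge c>0$ along some $t$-sequence. Fix $v\in\Z^2$ with $\theta(v)>0$. A sum of sufficiently many copies of the sequence has $\theta>\theta(v)$. The corresponding curves lie above $\gamma+v$, so they cannot converge to $\gamma$. The case $\theta(u_j)\le-c$ is the same.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}

The direction $\R e$ is a measurable function of $\tx$ which intertwines $\tf$ and $A$. By Poincar\'e recurrence it is almost surely recurrent under $A$. Call a leaf \emph{typical} if it is homogeneous and its direction is recurrent. If the direction is rational, Lemma~\ref{order} shows that $\gamma$ is invariant under a non-zero integer translation. This proves all the assertions except the first.

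Suppose that $f$ is not special on $\supp\tm$. Transverse intersections persist, and typical leaves are dense in the support. So two typical leaves have lifts $\gamma,\gamma'$ which cross transversally, say at $z=\gamma(0)$. Let $e,e'$ be their directions.

We claim that $\R e=\R e'$. The two points of $\TTf$ over the crossing lie in one fiber, so they are forward asymptotic. The unit arcs of $\hat f^n\gamma$ and $\hat f^n\gamma'$ centered at $\hat f^nz$ therefore approach each other. Their images under $\Phi$ are segments whose lengths are bounded below. Hence the angle between $A^n\R e$ and $A^n\R e'$ tends to zero. On the projective line, either $A^2$ is conjugate to a rotation or all its recurrent points are fixed. In both cases, distinct recurrent points are not asymptotic. This proves the claim, and we use the same form $\theta$ for both curves.

Next, after changing the sign of $\theta$ if necessary, for every $t$ there is a $t$-sequence $(v_j)$ for $\gamma$ with $\theta(v_j)\ge0$. This is clear if $\theta$ vanishes eventually along all sequences. Otherwise we may assume that $\theta>0$ along some $t_0$-sequence. Along a $(t-t_0)$-sequence we have $\theta\to0$, by Lemma~\ref{order}. A suitable sum of the two sequences then has $\theta>0$.

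By Lemma~\ref{order} applied to $\gamma'$, the point $g_{v_j}z\in g_{v_j}\gamma'$ lies on or above $\gamma'$. So does its limit $\gamma(t)$. As $t$ is arbitrary, $\gamma$ does not cross $\gamma'$, a contradiction.\qed

\section{Proofs of Theorem~\ref{B} and of the corollaries}\label{s6}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\mu$ is singular, so that the second alternative of Theorem~\ref{A} holds. Consider the set of $x$ for which the unstable curve is not $\tm_x$-almost surely constant. It is forward invariant modulo null sets, because $\tf_*\tm_x\ll\tm_{f(x)}$. If it has full measure, $\mu$ is branching. Otherwise it is null, so $\cG=\cG_0$ modulo null sets, and \eqref{ruelle} gives
\[
h_\mu-F_\mu(\cG)\le\max(-L^c,0)<L^u .
\]
Proposition~\ref{main} now gives (2). An analytic curve is determined by its jets at one point, so branching is impossible when $f$ is analytic.
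\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
We have $\supp\tm=\TTf$, so (2) is excluded and $\mu$ is absolutely continuous. It therefore satisfies Pesin's formula, and its conditional measures on Pesin unstable manifolds are equivalent to volume \cite{QXZ}. If $L^c>0$ these manifolds are two-dimensional, so the basin of $\mu$ contains almost every point of an open set. By strong transitivity the basin has full Lebesgue measure. This gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
A smooth expanding map has a unique absolutely continuous invariant probability. Any other ergodic $u$-Gibbs measure satisfies \eqref{gap}, by the proof of Theorem~\ref{B}. Here $\Phi$ induces a homeomorphism of $\TT$ \cite{Sh}. If the lines in Proposition~\ref{main} were irrational with positive probability, the support would contain a dense curve, and $f$ would be special. So the lines are rational and the curves are closed.
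\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
The only recurrent directions of $A$ are its eigendirections, which are irrational. By the previous proof, no ergodic $u$-Gibbs measure of $f$ satisfies \eqref{gap}. Together with \eqref{ruelle}, this gives $F_\mu(\cG)\le h_\mu-L^u\le L^c$ for all of them. Invariant sets are $\tf^{-1}\cG_0$-measurable modulo null sets, so $F_\mu(\cG)$ is the average of its values on the ergodic components. Thus
\begin{equation}\label{all}
F_\mu(\cG)<L^u(\mu)\quad\text{for every $u$-Gibbs measure $\mu$ of $f$.}
\end{equation}

If the first assertion fails, there are maps $f_j$, at $C^j$ distance less than $1/j$ from $f$, with singular ergodic $u$-Gibbs measures $\mu_j$. By (G3) we may assume that $\tm_j$ converges in $(\TT)^\Z$ to the lift of a $u$-Gibbs measure $\mu$ of $f$. Choose $P$ with small atoms and $\mu$-null boundaries. For $j\ge k$, Theorem~\ref{A}, \eqref{ruelle} and (G1) give
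\[
F_{\mu_j}(\cG_k)=F_{\mu_j}(\cG_0)\ge h_{\mu_j}\ge L^u(\mu_j).
\]
The joint laws of $x_0$ and the $k$-jet at $\tf\tx$ converge. Moreover, $F_\mu(\cG_k)$ is an infimum of conditional entropies over finite partitions of the jet space with null boundaries. Hence $F_\mu(\cG_k)\ge L^u(\mu)$ for all $k$. Since $f$ is analytic, $\cG_k$ increases to $\cG$, and this contradicts \eqref{all}.

Finally, being non-special is an open condition. It is dense by a local perturbation, as in \cite[Example 3]{CS}. So non-special analytic maps are dense.
\end{proof}

\section{A singular $u$-Gibbs measure with full support}\label{s7}

We prove Theorem~\ref{C} with a map of the form
\[
f(x,y)=\big(\ell x,\ my+\phi(x,y)\big),\qquad\phi=\sum_{k\ge0}\phi_k .
\]
We build finer and finer finite families of segments $\cN_0,\cN_1,\dots$, called nets. The term $\phi_k$ steers most of $\cN_k$ onto $\cN_{k-1}$, together with most of what was missed at earlier stages. The term $\phi_0$ steers most of $\cN_0$ onto the circle $Z=\{y=0\}$. Almost every point of $Z$ will then return to $Z$, with integrable return time.

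\subsection{Choice of constants}

Put $a=300$, $b=15a$ and $B=5b$. Choose large integers $M$, $R$ and $m$, in this order, with $m$ divisible by $4M^7$. Set
\[
\ell=Rm,\quad\eps=M^{-4},\quad n_0=1,\quad n_k=M^{2k+4}\ (k\ge1),\quad N_k=M^{2k+5},\quad\rho_k=\ell^{-n_k}.
\]
Thus $N_k=n_{k+1}/M\ge Mn_k$. Since $m$ is chosen last, we may assume that
\begin{equation}\label{close}
(3R)^{2bn_k}\le\rho_{k-1}^{-1/20}\qquad(k\ge1).
\end{equation}
The letter $C$ denotes absolute constants.

In this section $x_i=\ell^ix \bmod 1$. Under Lebesgue measure the digits of $x$ in base $\ell$ are independent. A set has \emph{depth} $d$ if it is a union of $\ell$-adic intervals of length $\ell^{-d}$. All curves will be graphs over such intervals. We measure their lengths in the variable $x$, and distances between them vertically. The projection to the $x$-axis is $\pr$.

The intervals $I_k=[\frac12,\frac12+\frac1{4N_k})$ decrease and have depth $\max(1,k)$. For $i\ge1$ the interval $\ell^iI_k$ starts at an integer, so
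\begin{equation}\label{corr}
|\{x\in I_k:x_i\in I_k\}|\le2|I_k|^2 .
\end{equation}

\subsection{The inductive scheme}

Write $\cN_{\le k}=\cN_0\cup\dots\cup\cN_k$. At stage $k$ some arcs of $\cN_{\le k}$ are \emph{captured}. This means that, for some $\tau\le2bn_k$, the map $f^\tau$ sends the arc into $\cN_{k-1}$, or into $Z$ if $k=0$. The images of the arc at times $1,\dots,\tau-1$ are its \emph{flight}, of level $k$.

Let $U_k$ be the part of $\cN_{\le k}$ which is still uncaptured after stage $k$, with $U_{-1}=\emptyset$. Put $V_k=U_{k-1}\cup\cN_k$ and $E_k=\pr V_k$. We will have $\pr\cN_k=I_k$, so the sets $E_k$ decrease. The following properties are maintained.
\begin{itemize}
\item[(P1)] $\phi_k$ is smooth and vanishes unless $x\in E_k$. It also vanishes on the arcs captured earlier, on their flights, and on the part of $Z$ not over $I_1$.
\item[(P2)] $|\partial_y\phi_k|\le\rho_k$ and $\|\phi_k\|_{C^2}\le\rho_k^{-B}$. Also $|\partial_x\phi_0|\le\ell/4$, and $|\partial_x\phi_k|\le\ell\rho_{k-1}^{1/2}$ for $k\ge1$.
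\item[(P3)] $U_k$ has depth $3bn_k$ and $|\pr U_k|\le\eps/N_k$. For $L\in\cN_j$ with $j\le k$, we have $|U_k\cap L|\le\eps^{k-j+1}|L|$.
\item[(P4)] Flights of level $k$ have slope at most $2$. Over $E_k$ they stay at distance at least $\rho_k^{201}$ from $\cN_{\le k}$.
\end{itemize}
By (P3), $V_k$ has depth $n_k$ and $|E_k|\le1/(2N_k)$. By (P2), all maps in the construction send slopes in $[-1,1]$ to slopes in $[-\frac12,\frac12]$, and their vertical derivative lies in $[m-1,m+1]$. So they are partially hyperbolic, with vertical center, and uniformly expanding.

\subsection{Nets and free arcs}

Stage $k$ begins with the choice of $\cN_k$. Consider each $\ell$-adic interval of length $\rho_k$ in $I_k$, each slope in $\rho_k\Z\cap[-1,1]$, and each integer $0\le j<\rho_k^{-2}$. Take one segment over that interval, with that slope, and with initial height in $[j\rho_k^2,(j+1)\rho_k^2]$. At most $C\rho_k^{-3}$ segments of $\cN_{\le k}$ lie over any point. The earlier flights have total length at most $\rho_k^{-1}$.

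We choose the heights so that
\begin{equation}\label{generic}
\sum_{L}\sum_{\gamma}\int \operatorname{dist}\big(L(x),\gamma(x)\big)^{-1/2}\,dx\le\rho_k^{-10}.
\end{equation}
Here $L$ runs over the new segments, and $\gamma$ runs over the other segments of $\cN_{\le k}$, the circle $Z$ and the earlier flights. This is possible because, for independent uniform heights, the expectation of the left side is at most $C\rho_k^{-7}$. For $k=1$ we then add to $\cN_1$ the part of $Z$ over $I_1$, cut into $\ell$-adic segments of length $\rho_1$.

Cut $V_k$ into $\ell$-adic arcs of length $w=\rho_k^{50}$. The \emph{box} of an arc is its vertical $w$-neighborhood. Its \emph{obstacles} are the other segments of $\cN_{\le k}$, the earlier flights, and $Z$ unless the arc lies on $Z$. The arc is \emph{free} if no obstacle comes within distance $2w$ of it. Boxes of free arcs have disjoint interiors, and any smooth function supported in these interiors satisfies (P1).

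By (P4), a flight of level $i<k$ does not obstruct an uncaptured arc of $\cN_{\le i}$. Every other pair of a segment and an obstacle occurs in \eqref{generic} at some stage up to $k$. If such a pair comes within $2w$ at one point of an arc, it stays within $5w$ along the arc. Hence
\begin{equation}\label{free}
\text{the non-free arcs have total length at most }C\rho_k^{-10}w^{1/2}\le\rho_k^{14}.
\end{equation}

\subsection{Stage zero}

Cut the free arcs into cells of length $\ell^{-53}$. The \emph{core} of a cell is obtained by removing a proportion close to $\eps/20$ from each end, so that it has depth $54$. For a cell on the segment $L$, choose $c\in m^{-60}\Z$ closest to the value of $mL$ at its midpoint. Multiply $c-mL(x)$ by a bump function which equals $1$ on the core and is supported in the part of the box over the cell. Let $\phi_0$ be the sum of these functions. Then $|\partial_x\phi_0|\le Cm/\eps\le\ell/4$, because $R$ is large. The other bounds in (P2) are immediate.

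Capture the points of the cores for which $x_1,\dots,x_{60}\notin I_0$, with $\tau=61$. Such a point is at height $c$ at time $1$. It then follows the linear map, so it is on $Z$ at time $61$. The captured set has depth $61$, and its flights do not lie over $I_0$. Apart from \eqref{free}, the losses depend only on $x$. On each segment their proportion is at most $\eps/5+60|I_0|\le\eps/2$. This gives (P3) and (P4).

\subsection{Landing times}

From now on $k\ge1$ and $\rho=\rho_{k-1}$. Let $\tau(x)$ be the least $\tau\in[bn_k,2bn_k]$, if there is one, such that
\begin{itemize}
\item[(L1)] $x_\tau\in I_{k-1}$, and $x_i\notin E_{k-1}$ for $\tau-N_{k-1}\le i<\tau$;
\item[(L2)] $x_i\notin E_k$ for $\tau-an_k\le i<\tau$.
\end{itemize}

\begin{lemma}\label{landing}
The set $\{\tau=t\}$ has depth $t+n_{k-1}$. The function $\tau$ does not depend on the first $(b-a)n_k$ digits, and it is defined outside a set of measure $\eps/10$.
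\end{lemma}

\begin{proof}
Write $N=N_{k-1}$. The set $E_{k-1}$ has depth $n_{k-1}$, and $E_k$ has depth $N$. Since $E_k\subset E_{k-1}$, condition (L2) adds to (L1) only for $i<\tau-N$. The assertions on digits follow.

Consider a window of $3N$ consecutive times. For $t$ in its middle third, consider the event that $x_t\in I_{k-1}$ and that none of the preceding $N$ points is in $I_{k-1}$. These $N$ events are disjoint. By \eqref{corr}, each has probability at least $1/(8N)$. By (P3), the probability of visiting $E_{k-1}\setminus I_{k-1}$ in the first two thirds of the window is at most $2\eps M^2$. So with probability at least $1/10$ the middle third contains a time satisfying (L1). This event depends only on the digits in the window.

Split $[bn_k,2bn_k)$ into five blocks of length $3an_k$. Call a block good if $E_k$ is avoided during its first two thirds, and its middle third contains a time satisfying (L1). That time also satisfies (L2). The middle third contains at least $M$ disjoint windows. So a block fails to be good with probability at most $a/M+(9/10)^M\le2a/M$. The five blocks are independent, and $(2a/M)^5\le\eps/10$.
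\end{proof}

A \emph{cell} is now an $\ell$-adic interval $J\subset\{\tau=t\}$ of length $\rho\ell^{-t}$, or an arc of $V_k$ over it. Its \emph{core} is obtained by removing a proportion $\lceil\rho^{-3/4}\rceil\rho$ from each end. The union $G$ of the cores has measure at least $1-\eps/2$ and less than $1$. It does not depend on the first $(b-a)n_k$ digits.

\subsection{Stage $k$}

The function $\phi_k$ is the sum of two perturbations. The first keeps orbits away from the nets, so that the second acts only once on each flight.

\subsubsection{First step: avoiding the nets}

Choose a smooth $\chi:\TT\to[0,1]$, supported in the interiors of the free boxes, with $\|\chi\|_{C^2}\le C\rho_k^{-140}$. We require that $\chi=1$ on all but a proportion $\rho_k^{20}$ of each free arc. For $\sigma$ uniformly distributed in $[0,\rho_k^{150}]$, let
\[
g(x,y)=\Big(\ell x,\ my+\sum_{j<k}\phi_j(x,y)+\sigma\chi(x,y)\Big).
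\]
Fix $z\in V_k$ with $\chi(z)=1$, and let $y_i(\sigma)$ be the height of $g^i(z)$. Then
\begin{equation}\label{deriv}
(m-1)^{i-1}\le y_i'(\sigma)\le(m+2)^{i-1}\qquad(i\ge1).
\end{equation}
For $i\le2bn_k$ the ratio of these bounds is at most $\rho_k^{-1}$, by \eqref{close}. So the law of $y_i$ modulo $1$ has density at most $2\rho_k^{-150}$.

Call $z$ \emph{safe} if $g^i(z)$ is at distance more than $\rho_k^{200}$ from $\cN_{\le k}$ for $1\le i\le2bn_k$. The probability that $z$ is not safe is at most $\rho_k^{45}$. Hence, outside a set of $\sigma$ of probability $\rho_k^{20}$, the unsafe points with $\chi=1$ have total length at most $\rho_k^{21}$. For these $\sigma$, using \eqref{free},
\begin{equation}\label{safe}
\text{$V_k$ is safe outside a set of total length $\rho_k^{10}$.}
\end{equation}

One more requirement will give full support. Fix in advance a sequence $Q_k$ of $\ell$-adic squares, with $Q_k$ of side at least $\rho_k$, in which every $\ell$-adic square appears. The set $V_k\cap Z$ is non-empty, because only points over $G$ are captured at each stage. So it has length at least $\rho_k$. Put $i=200n_k$. By independence of digits, there is $z=(x,0)\in V_k$ such that $\chi(z)=1$, $x\in G$ and $x_i\in\pr Q_k$. By \eqref{deriv}, $y_i(\sigma)$ winds around the circle at least twice. It lies in the middle third of the vertical side of $Q_k$ with probability at least $\rho_k^2/6$. We fix $\sigma$ so that this happens, $z$ is safe, and \eqref{safe} holds.

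\subsubsection{Second step: landing on the coarser net}

Consider a cell which contains a safe point. It is the graph of an affine function $\gamma_0$ over an interval $J$. Let $\gamma_i$ be its image under $g^i$, a graph over $J_i=\ell^iJ$. The interval $J_\tau\subset I_{k-1}$ is $\ell$-adic of length $\rho$.

Let $K_i$ be the supremum of the second derivatives of $g$ over $J_i$. For $\tau-N_{k-1}\le i<\tau$, only $\phi_0,\dots,\phi_{k-2}$ contribute, by (L1). For smaller $i$ we have $K_i\le2\rho^{-B}\le\ell^{N_{k-1}/2}$. In both cases,
\[
K_i\le\rho^{-1/10}\ell^{(\tau-i)/2}.
\]
The chain rule gives $\|\gamma_{i+1}''\|\le(\|\gamma_i''\|+K_i)/\ell$, in the supremum norm. Hence $\|\gamma_\tau''\|\le\rho^{-1/10}$. So there is a segment $\eta_\tau\in\cN_{k-1}$ over $J_\tau$ such that $d_\tau=\eta_\tau-\gamma_\tau$ satisfies
\[
\|d_\tau\|\le C\rho^{19/10},\qquad\|d_\tau'\|\le C\rho^{9/10}.
\]
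Lift heights to $\R$. Pull $\eta_\tau$ back by $g$ to graphs $\eta_i$ over $J_i$, and put $d_i=\eta_i-\gamma_i$. Then
\begin{gather*}
\|d_i\|\le(m-1)^{-1}\|d_{i+1}\|,\qquad
\|d_i'\|\le2R\|d_{i+1}'\|+CK_i\|d_i\|,\\
\|\eta_i''\|\le\ell^2\|\eta_{i+1}''\|+CK_i(1+\|\eta_i'\|)^2 .
\end{gather*}
The first inequality gives $K_i\|d_i\|\le C\rho^{9/5}$. With \eqref{close} we obtain
\[
\|d_i'\|\le\rho^{4/5},\qquad\|d_i\|\le\rho^{4/5}|J_i|,\qquad\|d_i''\|\le\rho_k^{-4b-1}.
\]

Multiply $d_1(\ell x)$ by a bump function which equals $1$ on the core and is supported within vertical distance $\rho_k^{250}$ of the interior of the cell. These corrections have disjoint supports inside the free boxes. Their $x$-derivatives are at most $C\ell\rho^{4/5-1/4}$. Let $\phi_k$ be the sum of $\sigma\chi$ and all the corrections. Then (P1) and (P2) hold.

Now consider the curves $\eta_1,\dots,\eta_{\tau-1}$. For $i<\tau-an_k$, both $|J_i|$ and $\|d_i\|$ are at most $\rho_k^{300}$. Since the cell contains a safe point, $\eta_i$ stays at distance at least $\rho_k^{201}$ from $\cN_{\le k}$. For the remaining $i$, the curve $\eta_i$ does not lie over $E_k$, by (L2). So all the corrections vanish on these curves. The new map therefore sends the core into $\eta_1$, then into $\eta_2$, and finally into $\eta_\tau\in\cN_{k-1}$. We capture these cores, and (P4) holds.

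Every safe point over $G$ is captured. By \eqref{safe} and independence of digits,
\[
|U_k\cap L|\le\tfrac\eps2|V_k\cap L|+\rho_k^{10},\qquad|\pr U_k|\le\tfrac\eps2|E_k|+\rho_k^{10}.
\]
This gives (P3) and completes the induction. By the last requirement on $\sigma$, some flight starting on $Z$ meets $Q_k$.

\subsection{Proof of Theorem~\ref{C}}

By (P2) and interpolation, for $k\ge2$,
\[
\|\phi_k\|_{C^{1+\alpha}}\le C\ell\,\rho_{k-1}^{(1-\alpha)/2-\alpha BM^2}.
\]
So $f$ is $C^{1+\alpha}$ for $\alpha=1/(4BM^2)$. By (P1), all captures remain valid for $f$.

Define a return time $r$ on $Z$ as follows. Outside $I_1$, put $r=1$. Over $I_1$, follow successive flights until one of level $0$ ends on $Z$, and let $r$ be the total time.

Start with the uniform distribution on $Z$. A flight of level $j+1$ maps the core of its cell, affinely in $x$, onto an arc of a segment of $\cN_j$. This arc has depth $2n_j$ and covers more than half of the segment. Each cell used for the next flight is either inside this arc or disjoint from it. Hence, given the previous cells, the point is uniformly distributed on the arc. By (P3), the next flight has level $j+d$ with probability at most $2\eps^d$, for each $d\ge0$.

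Give $\cN_j$ the weight $M^{2j}$, and give the completed return the weight $0$. After a flight from $\cN_j$, the expected weight is at most
\[
\sum_{d\ge0}2\eps^dM^{2(j+d-1)}\le\tfrac12M^{2j}.
\]
Similarly, the expected duration of that flight is at most $8bM^4\cdot M^{2j}$. Summing over successive flights gives $\int r\,dx<\infty$.

The set captured at stage zero has depth $61$, which is the duration of its flights. So $Z$ is, modulo a null set, a disjoint union of $\ell$-adic intervals of length $\ell^{-r}$ on which $r$ is constant. Each is mapped by $f^r$ affinely onto $Z$. The induced map is thus Bernoulli for Lebesgue measure, and
\[
\mu=\frac1{\int r\,dx}\sum_{i\ge0}f^i_*\big(\Leb_Z|_{\{r>i\}}\big)
\]
is an ergodic invariant probability carried by countably many curves.

Along any sequence of inverse branches of the induced map, $Z$ pulls back to arcs tangent to the unstable cone. So $Z$ is part of the unstable curve of that past. Given the sequence of branches, the point is uniformly distributed on $Z$. Therefore $\mu$ is $u$-Gibbs. Its center exponent is at least $\log(m-1)$. Its support meets the closure of every $Q_k$, so it equals $\TT$.

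Finally, every point has a past which avoids the closed strip over $I_0$, and the unstable direction of such a past is horizontal. If $f$ were special, it would preserve the horizontal direction. Then $\partial_x\phi\equiv0$, so $\phi\equiv0$ and $\supp\mu=Z$. This contradiction shows that $f$ is not special.\qed

\end{document}
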